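\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of improved bounds on the zeros of the chromatic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bencs and Regts proved that every complex zero of the chromatic polynomial of a graph of maximum degree $\Delta$ has modulus at most $4.25\Delta$.
We give a short, self-contained proof of their theorem, with $4$ in place of $4.25$.
It consists of one inclusion-exclusion identity and one induction on the number of vertices.
Variations of the induction recover their constant $3.60$ for graphs of large girth and lower their constant for claw-free graphs from $3.81$ to $2+\sqrt2<3.42$.
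\end{abstract}
\maketitle

\section{Introduction}
This paper gives an elementary way to bound the zeros of the chromatic polynomial in terms of the maximum degree.
All graphs are finite and simple, and $\Delta(G)$ is the maximum degree of $G$.
The chromatic polynomial $\chi_G$, which goes back to Birkhoff~\cite{Birk}, is the polynomial whose value at each positive integer $q$ counts the proper colorings of $G$ with colors $1,\ldots,q$.
Its zeros are called \emph{chromatic zeros}.

Answering questions of Biggs, Damerell and Sands~\cite{BDS} and of Brenti, Royle and Wagner~\cite{BRW}, Sokal~\cite{Sokal} showed that the chromatic zeros of every graph $G$ have modulus at most $K\Delta(G)$, with $K=7.97$.
Borgs~\cite{Borgs} found a shorter proof.
The constant was lowered to $6.91$ by Fern\'andez and Procacci~\cite{FP} (see also~\cite{JPS}), and to $5.94$ by Jenssen, Patel and Regts~\cite{JPR}, whose bounds were sharpened for fixed degree by Fialho, Juliano and Procacci~\cite{FJP}.
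The best constant that we are aware of is $4.25$, due to Bencs and Regts~\cite[Theorem 1.1]{BR}.

\subsection*{Our results}
Our main contribution is a simple proof of the theorem of Bencs and Regts, which also yields a smaller constant.

\begin{theorem}\label{thm:main}
Every chromatic zero $q\in\mathbb C$ of a graph $G$ satisfies $|q|\le 4\Delta(G)$.
\end{theorem}

The two other theorems in the introduction of~\cite{BR} can be obtained by the same method.

\subsubsection*{Large girth graphs}
Let $w=W(1/e)\approx0.278$ be the positive solution of $we^{1+w}=1$, so that $1/w<3.60$.
The next result contains~\cite[Theorem 1.2]{BR}.

\begin{theorem}\label{thm:girth}
For each integer $\Delta\ge1$ there is an integer $g$ such that every chromatic zero $q$ of a graph of maximum degree at most $\Delta$ and girth at least $g$ satisfies $|q|<\Delta/w$.
\end{theorem}

\subsubsection*{Claw-free graphs}
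A graph is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors.
For these graphs~\cite[Theorem 1.3]{BR} gives the constant $3.81$, and Fialho and Procacci~\cite{FiP} obtained smaller constants for certain subclasses.

\begin{theorem}\label{thm:claw}
Every chromatic zero $q$ of a claw-free graph $G$ satisfies $|q|\le(2+\sqrt2)\Delta(G)$.
\end{theorem}

\subsection*{Approach}
The earlier proofs expand $\chi_G$ over connected subgraphs or over forests, and then count trees.
The proof of the bound $4.25\Delta$ in~\cite{BR} combines Whitney's broken circuit theorem, a formula for edge contraction under a special ordering of the edges, a bound on a tree-generating function, an induction on edge and vertex ratios, and the analysis of a two-parameter product inequality.

We need none of these steps.
We look instead at the probability that all vertices of a set $I$ receive color $1$ in a uniformly random proper $q$-coloring.
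This is a rational function of $q$, and it equals $q^{-|I|}$ if the graph has no edges.
We show, by removing one vertex at a time, that it stays close to $q^{-|I|}$ for all complex $q$ with $|q|\ge4\Delta$.

Several ingredients have predecessors.
Our recurrence is a version, for a single color class, of the Kirkwood--Salsburg equations of statistical physics; see~\cite[Chapter 4]{Ruelle}, and~\cite{BFP} for their connection with inductive proofs of zero-freeness.
Treating ratios of partition functions as complex probabilities is a familiar device, see for example~\cite{Barvinok,LSS}.
An induction on the ratio $\chi_G/\chi_{G-u}$ is used in~\cite{JPR}, and both~\cite{JPR} and~\cite{BR} gain by splitting off an explicit main term before taking absolute values.
The use of Mantel's theorem for claw-free graphs is taken from~\cite{BR}.
What we add is the choice of quantity and of induction hypothesis.

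\subsection*{Organization}
The recurrence is derived in Section~\ref{sec:recurrence}.
Theorem~\ref{thm:main} is proved at the start of Section~\ref{sec:general}, and its proof uses nothing that comes later.
Theorems~\ref{thm:girth} and~\ref{thm:claw} are proved in Sections~\ref{sec:girth} and~\ref{sec:claw}, and Section~\ref{sec:remarks} has some comments on the constants.

\section{A recurrence for one color class}\label{sec:recurrence}
We write $N(u)$ for the set of neighbors of a vertex $u$ in $G$, and $A+u$ for $A\cup\{u\}$ when $u\notin A$.
The graph with no vertices has chromatic polynomial $1$.

For $I\subseteq V(G)$ let $Z_G(I)$ be the number of proper $q$-colorings of $G$ in which every vertex of $I$ has color $1$.
This is a polynomial in $q$.
Indeed, it is $\chi_G(q)$ if $I$ is empty, and it is $0$ if $I$ is not independent.
Otherwise, by the symmetry between the colors, it is $\chi_{G'}(q)/q$, where $G'$ arises from $G$ by identifying the vertices of $I$; and the chromatic polynomial of a non-empty graph is divisible by $q$.

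For any $q\in\mathbb C\setminus\{0\}$ with $\chi_G(q)\neq0$ we can therefore define
\[
\mu_G(I):=\frac{Z_G(I)}{\chi_G(q)}
\qquad\text{and}\qquad
\varepsilon_G(I):=\mu_G(I)-q^{-|I|}.
\]
Since $\chi_G(q)=qZ_G(\{u\})$ for each vertex $u$, we have
\begin{equation}\label{eq:small}
\varepsilon_G(I)=0\qquad\text{if }|I|\le1.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $u$ be a vertex of a graph $G$, let $H=G-u$, and let $q\in\mathbb C\setminus\{0\}$ satisfy $\chi_H(q)\ne0$.
For $A\subseteq V(H)\setminus N(u)$ put
\begin{equation}\label{eq:R}
R(A):=\sum_{J\subseteq N(u)}(-1)^{|J|}\mu_H(A\cup J).
\end{equation}
If $R(\emptyset)\neq0$, then $\chi_G(q)\neq0$, and for all such $A$,
\begin{equation}\label{eq:rec}
\mu_G(A+u)=\frac{R(A)}{qR(\emptyset)}.
\end{equation}
\end{lemma}
\begin{proof}
Deleting $u$ turns the colorings counted by $Z_G(A+u)$ bijectively into the proper colorings of $H$ in which every vertex of $A$, and no vertex of $N(u)$, has color $1$.
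By inclusion-exclusion,
\[
Z_G(A+u)=\sum_{J\subseteq N(u)}(-1)^{|J|}Z_H(A\cup J)
\]
at all positive integers, and hence as polynomials.
So $Z_G(A+u)=R(A)\chi_H(q)$, and in particular $\chi_G(q)=qZ_G(\{u\})=qR(\emptyset)\chi_H(q)$.
Both claims follow.
\end{proof}

\section{Bounds for all graphs}\label{sec:general}
Theorem~\ref{thm:main} follows from the next statement, which is strong enough to be proved by induction.

\begin{proposition}\label{prop:main}
Let $\Delta\ge1$ be an integer and let $q\in\mathbb C$ with $|q|\ge4\Delta$.
If $G$ has maximum degree at most $\Delta$, then $\chi_G(q)\neq0$ and
\begin{equation}\label{eq:hyp}
|\varepsilon_G(I)|\le\frac{1}{16\Delta^{|I|}}\qquad\text{for all }I\subseteq V(G).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on the number of vertices.
The statement is clear if there are none.

Let $u$ be any vertex of $G$, let $d\le\Delta$ be its degree, and let $H=G-u$.
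By induction $\chi_H(q)\ne0$.
Let $A\subseteq V(H)\setminus N(u)$ have size $k$.
Substituting $\mu_H(A\cup J)=q^{-k-|J|}+\varepsilon_H(A\cup J)$ into~\eqref{eq:R} gives
\begin{equation}\label{eq:split}
R(A)=q^{-k}\Big(1-\frac1q\Big)^{d}+\eta(A),
\qquad\text{where}\quad
\eta(A):=\sum_{J\subseteq N(u)}(-1)^{|J|}\varepsilon_H(A\cup J).
\end{equation}
There are at most $\Delta^j/j!$ sets $J$ of size $j$, and by~\eqref{eq:small} they contribute to $\eta(A)$ only if $k+j\ge2$.
So~\eqref{eq:hyp} for $H$ yields
\begin{equation}\label{eq:eta}
|\eta(A)|\le\frac{c_k}{16\Delta^{k}},
\qquad\text{where } c_0=e-2,\quad c_1=e-1,\quad c_k=e\ \text{ for }k\ge2.
\end{equation}
By Bernoulli's inequality $|1-1/q|^d\ge1-d/|q|\ge3/4$.
Hence
\[
|R(\emptyset)|\ge\frac34-\frac{e-2}{16}>0.7,
\]
and $\chi_G(q)\ne0$ by Lemma~\ref{lem:rec}.

It remains to prove~\eqref{eq:hyp}.
By~\eqref{eq:small} we may assume that $|I|\ge2$.
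If $I$ is not independent, then $\mu_G(I)=0$, so $|\varepsilon_G(I)|=|q|^{-|I|}\le(4\Delta)^{-|I|}$, which suffices.
If $I$ is independent, we apply the above with some $u\in I$ and $A=I\setminus\{u\}$, so that $k=|I|-1\ge1$.
When we insert~\eqref{eq:split} into~\eqref{eq:rec}, the main terms cancel:
\[
\varepsilon_G(I)=\frac{R(A)-q^{-k}R(\emptyset)}{qR(\emptyset)}
=\frac{\eta(A)-q^{-k}\eta(\emptyset)}{qR(\emptyset)}.
\]
The denominator has modulus at least $4\Delta\cdot0.7=2.8\Delta$.
Thus, by~\eqref{eq:eta},
\[
|\varepsilon_G(I)|\le\frac{c_k+4^{-k}c_0}{2.8}\cdot\frac1{16\Delta^{k+1}}.
\]
Finally, $c_k+4^{-k}c_0$ equals $e-1+\frac{e-2}{4}<2$ if $k=1$, and is at most $e+\frac{e-2}{16}<2.8$ if $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has no edges, then $\chi_G(q)=q^{|V(G)|}$ has no zero other than $0$.
Otherwise apply Proposition~\ref{prop:main} with $\Delta=\Delta(G)$.
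\end{proof}

\subsection{Bounds for large girth graphs}\label{sec:girth}
If the girth is large, then the neighbors of $u$ are far apart in $G-u$.
We show that this makes $\eta(\emptyset)$ negligible, by proving that
\[
D_G(I,v):=q\mu_G(I+v)-\mu_G(I)\qquad(v\notin I)
\]
decays exponentially in the distance $\dist_G(v,I)$ from $v$ to $I$.
This distance is $\infty$ if there is no path from $v$ to $I$, and we set $\theta^\infty=0$ for $\theta\in(0,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Put $t=(1+1/\Delta)^\Delta$.
We have $\log(1+y)\le y-y^2/4$ on $[0,1]$ and $-\log(1-y)\le y+y^2$ on $[0,1/2]$.
Since $w<1/2$, it follows that
\[
\log t-\Delta\log(1-w/\Delta)\le1+w-\frac{1/4-w^2}{\Delta}<1+w=-\log w.
\]
So $(1-w/\Delta)^\Delta>wt$, and we can choose first $\theta\in(0,1)$ and then $g\ge3$ such that
\begin{equation}\label{eq:theta}
(1-w/\Delta)^\Delta-\Delta2^\Delta\theta^{g-3}\ge wt/\theta.
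\end{equation}
Fix $q$ with $|q|\ge\Delta/w$.
For graphs $G$ of maximum degree at most $\Delta$ and girth at least $g$ we show, by induction on the number of vertices, that
\begin{itemize}
\item[(i)] $\chi_G(q)\neq0$,
\item[(ii)] $|\mu_G(I)|\le\Delta^{-|I|}$ for all $I\subseteq V(G)$,
\item[(iii)] $|D_G(I,v)|\le\theta^{\dist_G(v,I)-1}\Delta^{-|I|}$ for all $I\subseteq V(G)$ and $v\in V(G)\setminus I$.
\end{itemize}
These hold for the graph with no vertices.

Let $u$ be any vertex of $G$ and let $H=G-u$.
Distinct vertices of $N(u)$ are at distance at least $g-2$ in $H$.
By definition $q\,\varepsilon_H(J+v)=\varepsilon_H(J)+D_H(J,v)$.
Adding one vertex at a time and using (iii) for $H$, we get $|\varepsilon_H(J)|\le|J|\theta^{g-3}$ for all $J\subseteq N(u)$.
The identity~\eqref{eq:split} and the inequality~\eqref{eq:theta} now give
\begin{equation}\label{eq:denominator}
|qR(\emptyset)|\ge\Delta t/\theta,
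\end{equation}
and (i) follows from Lemma~\ref{lem:rec}.

If $I$ is empty, then $\mu_G(I)=1$ and $D_G(I,v)=0$.
If $I$ is not independent, then both quantities vanish.
As $u$ was arbitrary, we may thus assume that $I=A+u$ is independent.
Since $\sum_{J\subseteq N(u)}\Delta^{-|J|}\le t$, statement (ii) for $H$ gives $|R(A)|\le t\Delta^{-|A|}$.
Together with~\eqref{eq:rec} and~\eqref{eq:denominator} this proves (ii).

If $v$ has a neighbor in $I$, then $D_G(I,v)=-\mu_G(I)$, so (iii) follows from (ii).
Otherwise~\eqref{eq:rec} applies to both $A$ and $A+v$, and gives
\[
D_G(I,v)=\frac1{qR(\emptyset)}\sum_{J\subseteq N(u)}(-1)^{|J|}D_H(A\cup J,v).
\]
Here $\dist_H(v,A\cup J)\ge\dist_G(v,I)-1$.
By (iii) for $H$ the sum therefore has modulus at most $t\,\theta^{\dist_G(v,I)-2}\Delta^{-|A|}$, and~\eqref{eq:denominator} yields (iii).
\end{proof}

\section{Claw-free graphs}\label{sec:claw}
For claw-free graphs so few terms of~\eqref{eq:R} survive that we can bound $\mu_G$ directly, without subtracting a main term.
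We use Mantel's theorem: a triangle-free graph on $d$ vertices has at most $d^2/4$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:claw}]
Graphs without edges are handled as before.
Fix $\Delta\ge1$ and $q$ with $|q|\ge(2+\sqrt2)\Delta$, and put $p=\sqrt2/\Delta$.
For claw-free graphs $G$ of maximum degree at most $\Delta$ we show, by induction on the number of vertices, that $\chi_G(q)\ne0$ and
\begin{equation}\label{eq:hyp claw}
|q\mu_G(I)|\le p^{|I|-1}\qquad\text{for all non-empty }I\subseteq V(G).
\end{equation}
This holds for the graph with no vertices.

Let $u$ be any vertex of $G$.
The graph $H=G-u$ is again claw-free.
Only independent sets $J$ contribute to~\eqref{eq:R}, and the complement of $G[N(u)]$ is triangle-free.
So apart from $J=\emptyset$ there are at most $\Delta$ contributing sets of size $1$, at most $\Delta^2/4$ of size $2$, and no larger ones.
By induction,
\[
|qR(\emptyset)|\ge|q|-\Delta-p\Delta^2/4\ge\big(1+\tfrac34\sqrt2\big)\Delta,
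\]
and $\chi_G(q)\ne0$ by Lemma~\ref{lem:rec}.

The bound~\eqref{eq:hyp claw} is clear if $|I|=1$ or if $I$ is not independent.
As $u$ was arbitrary, we may assume that $I=A+u$ is independent and $A\neq\emptyset$.
Then~\eqref{eq:rec} and induction give
\[
|q\mu_G(I)|=\frac{|qR(A)|}{|qR(\emptyset)|}
\le p^{|A|-1}\,\frac{1+p\Delta+p^2\Delta^2/4}{(1+\frac34\sqrt2)\Delta}
=p^{|A|-1}\,\frac{\frac32+\sqrt2}{(1+\frac34\sqrt2)\Delta}=p^{|A|}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The induction of Section~\ref{sec:claw} also runs for arbitrary graphs, with all subsets $J$ of $N(u)$ contributing, provided that $|q|\ge(2(1+p)^\Delta-1)/p$.
With $p=3/(4\Delta)$ this already gives the constant $4.32$.
Subtracting the main term $q^{-|I|}$ is what brings it below $4.25$.

We chose the constants in Proposition~\ref{prop:main} to keep the arithmetic short, and did not optimize them.
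In particular, for small values of $\Delta$ the numerical bounds tabulated in~\cite{BR} remain better than our uniform ones.

\end{document}
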